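# The strength of Banach's mapping theorem and the Schröder–Bernstein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirst and Mummert analysed Banach's refinement of the Schröder–Bernstein theorem in higher-order reverse mathematics, for maps on the integers and for continuous maps. We treat both theorems for arbitrary maps on the reals. The second-order consequences of Banach's theorem are exactly those of $\mathsf{ATR}_0$. Together with the Suslin functional, it has the same $\Pi^1_4$ consequences as full second-order arithmetic, yet it does not prove $\Delta^1_3$ comprehension. The Schröder–Bernstein theorem is strictly weaker: together with the Suslin functional, its second-order consequences are exactly those of $\Pi^1_2\text{-}\mathsf{CA}_0$. The uniform versions of the two theorems are nevertheless equivalent.

## 1. Introduction

We work in Kohlenbach's system $\mathsf{RCA}_0^\omega$ [Ko]. Adding the functional $\exists^2$, which decides existential number quantifiers, gives $\mathsf{ACA}_0^\omega$. Adding the Suslin functional, which decides $\Sigma^1_1$ formulas, gives $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$. Adding a functional deciding $\Sigma^1_k$ formulas for each $k$ gives $\mathsf Z_2^\omega$. Full second-order arithmetic is $\mathsf Z_2$.

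Write $R=\mathbb N^{\mathbb N}$ and $C=2^{\mathbb N}$. Elements of $R$ are called reals. A *set* of reals is given by its characteristic functional. We study the following statements.

- **SB.** If $A,B\subseteq R$ are sets and $f:A\to B$, $g:B\to A$ are injections, then there is a bijection $h:A\to B$.
- **Ban** (Banach [Ba]). If $f,g:C\to C$ are injections, then there is a bijection $h:C\to C$ such that, for every $x$, either $h(x)=f(x)$ or $g(h(x))=x$.
- **USB** and **UBan.** There is a functional producing $h$ from the data of SB or Ban, respectively.

### Previous results

Hirst [Hi] proved that Banach's theorem for $\mathbb N$ is equivalent to $\mathsf{ACA}_0$. Hirst and Mummert [HM] proved that its uniform version is equivalent to $(\exists^2)$, both for $\mathbb N$ and for uniformly continuous injections of compact spaces such as $C$. They point out that reversals from Schröder–Bernstein are difficult, because its bijection need not be related to the given injections.

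Normann and Sanders [NS1, NS2] studied the countable case, including a Schröder–Bernstein theorem for $\mathbb N$. They showed that the enumerability of countable sets of reals yields $\mathsf{ATR}_0$ over $\mathsf{ACA}_0^\omega$, and $\Pi^1_2\text{-}\mathsf{CA}_0$ over $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$. In Kleene computability, assuming $V=L$, they obtained the quantifier $\exists^3$ from a corresponding realizer and the Suslin functional [NS1, Theorem 4.6].

Sanders [Sa2, Sa3] observed that Hunter's term models [Hu] make this enumeration principle, and the coding of open sets, conservative over $\mathsf{ATR}_0$. These principles assert only the existence of reals, whereas SB and Ban assert the existence of third-order objects. Some other higher-order theorems are known to imply $\mathsf Z_2$ outright [Sa1, Sa3].

### New results

Call a relation $P(x,y)$ *single-valued* if for each $x$ there is at most one $y$ with $P(x,y)$. We use two auxiliary principles.

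- **Sel.** For every single-valued set $P\subseteq R\times R$ there is $s:R\to R$ such that $P(x,y)$ implies $s(x)=y$.
- **$(\Omega)$.** There is a total functional $\Omega$ from sets of reals to reals with $\Omega(\{y\})=y$ for every $y$.

Partial functionals of the second kind were studied in [NS3].

**Theorem 1.** Over $\mathsf{RCA}_0^\omega$, the following are equivalent:

- (a) Ban;
- (b) $(\exists^2)$, and the range of every injection $C\to C$ is a set;
- (c) $(\exists^2)$ and Sel;
- (d) $(\exists^2)$ and Banach's theorem for injections between arbitrary sets of reals.

Over $\mathsf{ACA}_0^\omega$, the principles USB, UBan and $(\Omega)$ are equivalent.

**Theorem 2.** The second-order theorems of $\mathsf{RCA}_0^\omega+\mathrm{Ban}$ are exactly those of $\mathsf{ATR}_0$. Indeed, every model of $\mathsf{ATR}_0$ is the second-order part of a model of $\mathsf{RCA}_0^\omega+\mathrm{Ban}$. Moreover, Ban does not imply UBan.

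**Theorem 3.** Let $T$ be $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$ together with any one of Ban, UBan, USB.

- (a) Every second-order theorem of $T$ is a theorem of $\mathsf Z_2$, and every $\Pi^1_4$ theorem of $\mathsf Z_2$ is a theorem of $T$.
- (b) $T$ has an $\omega$-model in which $\Delta^1_3$ comprehension fails. Some $\Sigma^1_4$ theorem of $\mathsf Z_2$ is unprovable in $T$.

**Theorem 4.** Over $\mathsf{RCA}_0^\omega$, $\mathsf{ACA}_0^\omega$ and $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$, the second-order consequences of SB are exactly those of $\mathsf{RCA}_0$, $\mathsf{ATR}_0$ and $\Pi^1_2\text{-}\mathsf{CA}_0$, respectively.

A $\Pi^2_1$ sentence has the form $\forall F\,\psi(F)$, where $F:R\to\mathbb N$ and $\psi$ quantifies only over numbers and reals. Examples are the uncountability of the reals, Cousin's lemma and the enumeration principle. The scheme $\mathsf{QF\text{-}AC}^{1,1}$ is quantifier-free choice from reals to reals.

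**Theorem 5.** If $\theta$ is any $\Pi^2_1$ theorem of ZFC, then $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{1,1}+\theta+\mathrm{SB}$ does not prove Ban.

The table summarizes the second-order consequences. The column for the base theories alone is known [Ko, Hu, Sa3], and the lower bounds for SB use the arguments of Normann and Sanders.

| Base theory | Alone | With SB | With Ban |
|---|---|---|---|
| $\mathsf{RCA}_0^\omega$ | $\mathsf{RCA}_0$ | $\mathsf{RCA}_0$ | $\mathsf{ATR}_0$ |
| $\mathsf{ACA}_0^\omega$ | $\mathsf{ACA}_0$ | $\mathsf{ATR}_0$ | $\mathsf{ATR}_0$ |
| $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$ | $\Pi^1_1\text{-}\mathsf{CA}_0$ | $\Pi^1_2\text{-}\mathsf{CA}_0$ | $\mathsf Z_2$, for $\Pi^1_4$ sentences |

We do not determine the strength of UBan without the Suslin functional. In particular, we leave open whether UBan alone implies $\Pi^1_1\text{-}\mathsf{CA}_0$.

## 2. Conventions and cited results

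A *space* is a finite, possibly empty, product of copies of $\mathbb N$ and $R$. Tuples and sequences of reals are coded by reals. We write $x\oplus y$ for interleaving, $n^\frown x$ for prefixing, and $\bar n$ for the constant sequence with value $n$. The classes $\Sigma^1_k$ and $\Pi^1_k$ allow real parameters, but no higher-type parameters.

In $\mathsf{ACA}_0^\omega$, a formula with only number quantifiers and with arbitrary parameters defines a set. Such formulas may be used in induction, in definitions by cases, and in searches over numbers.

We use the following results from Simpson [Si].

- **(F1)** $\mathsf{ATR}_0$ proves $\Sigma^1_1$ choice and the comparability of well-orderings. It proves that a $\Sigma^1_1$ class of reals is either contained in a sequence or has a perfect subclass (V.8.3, V.6.8, V.4.3).
- **(F2)** Over $\mathsf{ACA}_0$, the system $\mathsf{ATR}_0$ follows from the existence of $\{n:\exists y\,\varphi(n,y)\}$ for all single-valued arithmetical $\varphi$ (V.5.2).
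- **(F3)** In $\mathsf{ATR}_0$, a real $y$ is $\Delta^1_1$ in $x$ if and only if it is hyperarithmetical in $x$, written $y\le_H x$. The $\Sigma^1_1$ formulas are closed under $\forall y\le_H x$ (VIII.3.19–20).
- **(F4)** $\Pi^1_1\text{-}\mathsf{CA}_0$ proves Kondô's theorem: every $\Pi^1_1$ relation contains a single-valued $\Pi^1_1$ relation with the same domain (VI.2.6). Uniformization for $\Sigma^1_2$ follows.
- **(F5)** $\Pi^1_2\text{-}\mathsf{CA}_0$ proves $\Sigma^1_2$ choice (VII.6.9).

The facts we need about constructibility in second-order arithmetic are stated in Section 5. For standard set theory, see [Je].

## 3. Reversals

**Lemma 3.1** ($\mathsf{ACA}_0^\omega+\mathrm{Sel}$). For every $G:R\to R$, the iteration $(n,x)\mapsto G^n(x)$ exists as a functional.

*Proof.* Let $P((n,x),w)$ say that $w_0=x$, that $w_{i+1}=G(w_i)$ for $i<n$, and that $w_i=\bar0$ for $i>n$. By induction on $i$, this set is single-valued. Let $s$ be given by Sel.

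There is a witness for $n=0$, and a witness for $n$ can be extended to one for $n+1$. Hence induction on $n$ gives $P((n,x),s(n,x))$. Put $G^n(x)=s(n,x)_n$. ∎

**Lemma 3.2** ($\mathsf{ACA}_0^\omega$). SB implies that $\{n:\exists y\,P(n,y)\}$ exists for every single-valued set $P\subseteq\mathbb N\times R$. Also, USB implies $(\Omega)$.

*Proof.* Put
$$A=\{\bar n:n\ge1\},\qquad B=A\cup\{0^\frown n^\frown y:P(n,y)\}.$$
Inclusion injects $A$ into $B$. The assignments $\bar n\mapsto\overline{2n}$ and $0^\frown n^\frown y\mapsto\overline{2n+1}$ inject $B$ into $A$. Any bijection $h:A\to B$ gives a sequence $(h(\bar k))_{k\ge1}$ listing $B$. The domain of $P$ and its witnesses are arithmetical in this sequence.

For the second assertion, apply this construction uniformly to $P(n,y)\equiv(n=0\wedge y\in E)$, where $E$ is the given set. ∎

**Proof of Theorem 1.**

*(a) implies (c).* If $h$ is as in Ban, then
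$$u\notin\operatorname{ran}f\quad\Longrightarrow\quad h(g(u))=u.\tag{1}$$
Indeed, write $u=h(v)$. Since $u\ne f(v)$, we have $g(u)=v$.

Fix $f(z)=1^\frown z$. First take $g(z)=z\oplus\bar0$, a variant of an example in [HM]. By (1), $h(\bar0)=\bar0$. If $x\in C$ and $x\ne\bar0$, then $\bar0\oplus x\notin\operatorname{ran}g$, so $h(\bar0\oplus x)=f(\bar0\oplus x)$ begins with $1$. Thus $x\mapsto h(\bar0\oplus x)(0)$ decides whether $x=\bar0$. This gives $(\exists^2)$.

Now let $P$ be single-valued. Coding reals by their graphs, we may assume $P\subseteq C\times C$. Define
$$g(z)=\begin{cases}0^\frown x&\text{if }z=0^\frown(x\oplus y)\text{ and }P(x,y),\\ 1^\frown z&\text{otherwise.}\end{cases}\tag{2}$$
This map is injective. Apply Ban to $f$ and $g$. By (1), $P(x,y)$ implies $h(0^\frown x)=0^\frown(x\oplus y)$. So $y$ can be read off from $h(0^\frown x)$, which proves Sel.

*(c) implies (b).* Applying Sel to the converse of the graph of an injection $g$ gives a left inverse $s$. Then $x\in\operatorname{ran}g$ if and only if $s(x)\in\operatorname{dom}g$ and $g(s(x))=x$. This works for injections defined on any set.

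*(b) implies (c).* For the injection (2), we have $0^\frown x\in\operatorname{ran}g$ if and only if $\exists y\,P(x,y)$. So every single-valued set has a domain. For $P\subseteq C\times C$, apply this to
$$P'((n,x),y)\equiv P(x,y)\wedge y(n)=1.$$
The characteristic functional of the domain of $P'$ gives $s(x)(n)$.

*(c) implies (d).* Let $f:A\to B$ and $g:B\to A$ be injections, and put $j=g\circ f$. As above, there are left inverses $u$ of $g$ and $v$ of $j$, and $A_0=A\setminus g[B]$ is a set. By Lemma 3.1, $D=\bigcup_n j^n[A_0]$ is a set, since
$$x\in D\iff\exists n\,[\,v^n(x)\in A_0\wedge j^n(v^n(x))=x\,].$$
Let $h=f$ on $D$ and $h=u$ on $A\setminus D$.

Both pieces are injective. If $f(x)=u(x')$ with $x\in D$ and $x'\in A\setminus D$, then $x'=j(x)\in D$, a contradiction. So $h$ is injective.

Given $y\in B$, either $g(y)\notin D$ and $y=h(g(y))$, or $g(y)=j(x)$ for some $x\in D$ and $y=h(x)$. So $h$ is surjective.

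Clearly (d) implies (a).

*The uniform principles.* Given $\Omega$, the selector $s(x)=\Omega(\{y:P(x,y)\})$ is obtained uniformly from $P$. The construction of $h$ above is then a single term in $\Omega$, $\exists^2$ and the data. So $(\Omega)$ implies UBan and USB.

Conversely, apply UBan to $f$ and the map (2), with $P(x,y)\equiv y\in E$. This extracts the element of a singleton $E$ uniformly, giving $(\Omega)$. Lemma 3.2 deals with USB. ∎

## 4. Models with prescribed functions

Let $M=(\mathbb N,R)$ be a model of $\mathsf{ACA}_0$, possibly with nonstandard integers. Spaces are now interpreted in $M$. A *function class* over $M$ is a collection $\mathcal C$ of total maps between spaces such that:

1. $\mathcal C$ contains all maps that are arithmetically definable with parameters;
2. $\mathcal C$ is closed under composition and tupling;
3. if $F:X\times\mathbb N\to\mathbb N$ is in $\mathcal C$, then $x\mapsto\lambda n.F(x,n)$ is a map $X\to R$ in $\mathcal C$.

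The following construction of higher types is the one used for quasi-Borel spaces [HKSY].

**Lemma 4.1.** There is a model $M[\mathcal C]$ of $\mathsf{ACA}_0^\omega$ with second-order part $M$ whose functionals between spaces are exactly the members of $\mathcal C$.

A map $\Omega$ from its type-two objects to $R$ belongs to $M[\mathcal C]$ provided that $x\mapsto\Omega(\lambda y.F(x,y))$ is in $\mathcal C$ whenever $F:X\times R\to\mathbb N$ is.

*Proof.* For each type $\sigma$ we define a domain $D_\sigma$ and a collection of maps from spaces to $D_\sigma$, called *plots*.

- $D_0=\mathbb N$, and its plots are the $\mathbb N$-valued members of $\mathcal C$.
- $D_{\sigma\to\tau}$ consists of the maps $\phi:D_\sigma\to D_\tau$ such that $\phi\circ p$ is a plot whenever $p$ is.
- A map $q:X\to D_{\sigma\to\tau}$ is a plot if $(x,y)\mapsto q(x)(p(y))$ is a plot for every plot $p:Y\to D_\sigma$.

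By induction on types, plots are closed under precomposition with members of $\mathcal C$, and constant maps are plots.

Call a map $D_{\sigma_1}\times\dots\times D_{\sigma_k}\to D_\tau$ *good* if it takes plots with a common domain to a plot. Projections, constants and composites of good maps are good. Application is good, by precomposition with the diagonal $X\to X\times X$.

If $\Phi(\vec u,v)$ is good, then $\lambda v.\Phi(\vec u,v)$ lies in the appropriate domain, because constants are plots. The map $\vec u\mapsto\lambda v.\Phi(\vec u,v)$ is good, because $(x,y)\mapsto\Phi(\vec p(x),p(y))$ is a plot for all plots $\vec p,p$. Thus we have an extensional structure interpreting all $\lambda$-terms.

Suppose $D_\sigma$ is a space and its plots are the members of $\mathcal C$ with values in it. Taking $p$ to be the identity shows that $q$ is a plot into $D_{\sigma\to\tau}$ exactly when $(x,y)\mapsto q(x)(y)$ is a plot. For $\sigma=\tau=0$, this and conditions 1–3 show that $D_1=R$ and that its plots are the $R$-valued members of $\mathcal C$. Repeating the observation identifies the functionals between spaces and gives the criterion for $\Omega$.

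The arithmetic operations, $\exists^2$ and the search operator $\mu$ are arithmetical. The type-zero recursor is good, since primitive recursion is arithmetical in a real coding the step function. A quantifier-free formula in one number variable defines a set in $M$, so it satisfies induction. Finally, $\mu$ gives $\mathsf{QF\text{-}AC}^{1,0}$. ∎

Suppose $M$ satisfies $\Sigma^1_k$ choice. Let $\mathcal C_k$ consist of the total maps with $\Sigma^1_k$ graphs in $M$. This is a function class. For condition 3, use $\Delta^1_k$ comprehension and the closure of $\Sigma^1_k$ under number quantifiers, both of which follow from choice. The sets of $M[\mathcal C_k]$ are precisely the $\Delta^1_k$ classes of $M$.

**Proof of Theorem 2.** Ban implies $\mathsf{ATR}_0$ by Theorem 1, Lemma 3.2 and (F2).

Conversely, let $M\models\mathsf{ATR}_0$. We verify Sel in $M[\mathcal C_1]$ by the effective proof of the Lusin–Suslin theorem. Let $P$ be single-valued and $\Delta^1_1$ in $a$. If $P(x,y)$, then
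$$y(n)=m\iff\exists z\,(P(x,z)\wedge z(n)=m)\iff\forall z\,(P(x,z)\to z(n)=m).$$
So $y\le_H x\oplus a$ by (F3). Consequently
$$P(x,y)\ \vee\ \bigl(y=\bar0\wedge\forall z\le_H x\oplus a\ \neg P(x,z)\bigr)$$
defines the graph of a total selector. This graph is $\Sigma^1_1$ by (F3). Thus $M[\mathcal C_1]\models\mathrm{Ban}$, and conservativity follows from the completeness theorem.

Finally, let $M$ be the full standard model, and suppose $M[\mathcal C_1]$ satisfies $(\Omega)$. The map sending a tree $S$ to $\Omega([S])$ is then $\Delta^1_1$ in some $a$. Its values on the trees primitive recursive in $a$ form a single real $z\le_H a$. This real computes every $\Pi^0_1(a)$ singleton in Baire space. But every real hyperarithmetical in $a$ is computable from such a singleton [Sac, §II.4]. Hence $z$ computes its own Turing jump, which is impossible. So UBan fails in this model. ∎

## 5. Reaching full second-order arithmetic

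We prove Theorem 3(a).

For the upper bound, let $M\models\mathsf Z_2$ and let $\mathcal C$ consist of all maps definable in $M$ with parameters. This is a function class containing the Suslin functional. Let $\Omega(A)$ be the element of $A$ if $A$ is a singleton, and $\bar0$ otherwise. Lemma 4.1 puts $\Omega$ in $M[\mathcal C]$. By Theorem 1, $M[\mathcal C]\models T$.

For the lower bound, work in $\Pi^1_1\text{-}\mathsf{CA}_0^\omega+\mathrm{Sel}$.

**Lemma 5.1.** For every $\Sigma^1_2$ formula $\varphi(x,y)$, the class $\{x:\exists y\,\varphi(x,y)\}$ is a set, and some functional chooses a witness for each of its members.

*Proof.* Write $\varphi$ as $\exists z\,\psi(x,y,z)$ with $\psi\in\Pi^1_1$. By (F4), uniformize $\psi$ in the pair $(y,z)$. The Suslin functional makes the resulting relation a set. Apply Sel, and test whether the selected pair satisfies the relation. ∎

Fix a real $a$. For a countable well-ordering $\alpha$, let $W_\alpha$ be the reals in level $\alpha$ of the constructible hierarchy over $a$. Let $W=\bigcup_\alpha W_\alpha$. The following standard facts are provable in $\Pi^1_1\text{-}\mathsf{CA}_0$ [Si, §§VII.3–VII.4].

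- **(L1)** The $W_\alpha$ are enumerable, increase with the order type of $\alpha$, and are continuous at limits. Also $a\in W$.
- **(L2)** There is a linear order $<_a$ on $W$ in which each $W_\alpha$ is a well-ordered initial segment. The relation "$\alpha$ is a well-ordering and $c$ lists $W_\alpha$ with its order" is $\Sigma^1_2$.
- **(L3)** Every real definable over $(\mathbb N,W_\alpha)$ with parameters belongs to $W$.
- **(L4)** (Shoenfield.) $\Sigma^1_2$ formulas with parameters in $W$ are absolute for $W$.

We show that $W$ satisfies each axiom of $\mathsf Z_2$. The argument follows Gödel's proof of separation in $L$. Here Sel supplies both the Skolem functions and their iteration.

**Step 1: selection in $W$.** By Lemma 5.1, $W$ is a set. The same lemma gives a functional assigning to each $y\in W$ a well-ordering $\alpha(y)$ with $y\in W_{\alpha(y)}$. It also gives a functional assigning to each well-ordering $\alpha$ a list of $W_\alpha$ with its order.

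Let $P\subseteq R\times R$ be any set, and define
$$P^*(x,y)\iff y\in W\wedge P(x,y)\wedge\forall z<_a y\ \neg P(x,z).$$
The last quantifier ranges over entries in the list of $W_{\alpha(y)}$. It is therefore a number quantifier, and $P^*$ is a single-valued set.

If $P(x,y)$ holds for some $y\in W$, then the witnesses in $W_{\alpha(y)}$ have a least member, and this member satisfies $P^*$. So Sel yields a functional $s_P:R\to W$ with
$$\exists y\in W\ P(x,y)\iff P(x,s_P(x)),\tag{3}$$
where we use $a$ as the default value.

**Step 2: Skolem functionals.** By induction in the metatheory, every second-order formula relativized to $W$ defines a set. Connectives and number quantifiers are handled by $\exists^2$, and real quantifiers by (3). Thus each formula $\exists y\,\psi(\vec x,y)$ has a Skolem functional for $W$.

**Step 3: reflection.** Fix a formula $\varphi(n,\vec p)$ with $\vec p\in W_{\alpha_0}$. Write all its real quantifiers using $\exists$ and negation. Take Skolem functionals for its finitely many subformulas that begin with an existential real quantifier.

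Given a well-ordering $\beta$, apply these functionals to all tuples of numbers and listed elements of $W_\beta$. This produces a sequence $(y_i)$ in $W$, uniformly in $\beta$. Define the ordered sum
$$G(\beta)=\beta+\sum_i\alpha(y_i)+1.$$
Then $G$ is a functional taking well-orderings to well-orderings.

By Lemma 3.1, the sequence $\alpha_n=G^n(\alpha_0)$ exists. Every $\alpha_n$ is a well-ordering, by an induction that the Suslin functional makes quantifier-free. Let $\lambda$ be their supremum, which is an initial segment of their ordered sum.

By (L1), $W_\lambda=\bigcup_nW_{\alpha_n}$. Hence $W_\lambda$ is closed under the chosen Skolem functionals. Induction on subformulas shows that $\varphi$ is absolute between $W_\lambda$ and $W$. Therefore
$$\{n:W\models\varphi(n,\vec p)\}=\{n:W_\lambda\models\varphi(n,\vec p)\},$$
and this set belongs to $W$ by (L3).

So $W$ satisfies every comprehension axiom. It inherits the arithmetic axioms and set induction, and hence satisfies each axiom of $\mathsf Z_2$.

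Now suppose $\mathsf Z_2\vdash\forall a\,\exists b\,\theta(a,b)$, where $\theta$ is $\Pi^1_2$. Given $a$, form $W$. There is $b\in W$ with $W\models\theta(a,b)$, and (L4) gives $\theta(a,b)$. This proves Theorem 3(a). ∎

## 6. Failure of $\Delta^1_3$ comprehension

We now prove Theorem 3(b). The main difficulty is that $\Omega$ must be total and extensional, although the model must be unable to decide whether a set is empty. We achieve this by stratifying the reals and testing uniqueness only within a stratum.

Let $R_0\subseteq R_1\subseteq\cdots$ be subsets of the standard Baire space, with union $R_\infty$. Let $\ell(x)$ be the least $n$ with $x\in R_n$. Let $\mathcal R_n$ be the second-order structure $(\omega,R_n)$ expanded by the function $\ell\restriction R_n$.

**Lemma 6.1.** Suppose that, whenever $m\le n$:

- (i) every real definable in $\mathcal R_n$ with parameters from $R_m$ belongs to $R_m$;
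- (ii) $\Sigma^1_2$ formulas with parameters from $R_m$ are absolute between $R_m$ and $R_n$.

Then $(\omega,R_\infty)$ is the second-order part of a model of $\Pi^1_1\text{-}\mathsf{CA}_0^\omega+(\Omega)$. Moreover, a $\Sigma^1_3$ sentence holds in $R_\infty$ if and only if it holds in some $R_n$.

*Proof.* Every witness in $R_\infty$ lies in some $R_n$. Hence (ii) gives first $\Sigma^1_1$ and then $\Sigma^1_2$ absoluteness between each $R_m$ and $R_\infty$. The last assertion follows.

By (i), $(\omega,R_\infty)\models\mathsf{ACA}_0$. Call a map $F$ between its spaces *local* if there are a formula $\psi$ and a parameter $a\in R_\infty$ with the following property. For every $n\ge\ell(a)$, the map $F$ sends tuples from $\mathcal R_n$ to tuples from $\mathcal R_n$, and $\psi(\cdot,\cdot,a)$ defines this restriction in $\mathcal R_n$.

The local maps form a function class. Conditions 1 and 2 are immediate, and condition 3 follows from (i) with $m=n$. The Suslin functional is local by absoluteness.

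Define
$$\Omega(A)=\begin{cases}y&\text{if }A\cap R_m=\{y\}\text{ for some }m,\\ \bar0&\text{if there are no such }m,y.\end{cases}$$
This is well defined because the $R_m$ increase. It depends only on $A$, and $\Omega(\{y\})=y$.

We check the criterion of Lemma 4.1. Let $F$ be local with parameter $a$, and put $A_x=\{y:F(x,y)=1\}$. Suppose $n\ge\ell(a)$ and $x$ is a tuple from $\mathcal R_n$.

If $A_x\cap R_m=\{y\}$, then $y$ is definable from $x,a$ in $\mathcal R_{\max(m,n)}$. By (i), $y\in R_n$. Also $A_x\cap R_{\ell(y)}=\{y\}$. Hence the first case in the definition of $\Omega(A_x)$ applies to $y$ exactly when $y\in R_n$ and
$$\mathcal R_n\models\ y\in A_x\wedge\forall z\,\bigl(z\in A_x\wedge\ell(z)\le\ell(y)\to z=y\bigr).$$
This formula does not depend on $n$. So $x\mapsto\Omega(A_x)$ is local, as required. ∎

**A chain of collapses.** We start with collapses like those of the Feferman–Lévy model. We may work in a generic extension of $L$, because the existence of a countable $\omega$-model of a recursive theory is $\Sigma^1_1$ and hence absolute.

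Put $\kappa_i=\aleph_i^L$. Let $(G_i)_{i\ge1}$ be $L$-generic for the finite-support product of the collapses $\mathrm{Col}(\omega,\kappa_i)$. Let $R_n^*$ be the reals of $L[G_1,\dots,G_n]$, and let $\mathcal R_n^*$ be the corresponding structure. The ordinal $\kappa_k$ is countable in $L[G_1,\dots,G_n]$ exactly when $k\le n$.

This chain satisfies (ii) by Shoenfield absoluteness. For (i), regard $L[G_1,\dots,G_n]$ as an extension of $L[G_1,\dots,G_m]$. Any two conditions in the remaining product can be made compatible by a coordinatewise automorphism. Such automorphisms fix the canonical names for all of $R_0^*,\dots,R_n^*$. So the empty condition decides every statement about $\mathcal R_n^*$ with parameters from $R_m^*$. By definability of forcing, a real defined from such parameters lies in $L[G_1,\dots,G_m]$. This proves (i).

Identify $\omega$ recursively with the pairs $(k,\sigma)$, where $k\ge1$ and $\sigma$ is a sentence of set theory. Put
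$$t=\{(k,\sigma):L_{\kappa_k}\models\sigma\}.$$
We identify $t$ with its characteristic function.

**Claim 1.** The real $t$ is not definable without parameters in any $\mathcal R_n^*$.

*Proof.* The product of the first $n$ collapses belongs to $L_{\kappa_{n+2}}$. So do the sets of nice names for reals in its initial subproducts, which have size at most $\kappa_{n+1}$ in $L$. All these objects are definable there without parameters, as is the forcing relation for any fixed formula about $\mathcal R_n^*$.

By the homogeneity just used, a definition of $t$ in $\mathcal R_n^*$ would therefore give a parameter-free definition of $t$ in $L_{\kappa_{n+2}}$. But column $n+2$ of $t$ is the theory of that structure. This contradicts Tarski's theorem. ∎

**Claim 2.** There are $\Sigma^1_3$ formulas $\varphi_0,\varphi_1$ such that $t(j)=i$ if and only if $\varphi_i(j)$ holds in some $R_n^*$.

*Proof.* Let $\varphi_1(k,\sigma)$ say that some real codes an ordinal $\gamma$ such that:

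- $\gamma$ is a cardinal in $L$;
- $L_\gamma$ satisfies $\sigma$ and has exactly $k$ infinite cardinals.

The first condition is $\Pi^1_2$ in the code, since it says that no countable level of $L$ contains a surjection from a smaller ordinal onto $\gamma$. So $\varphi_1$ is $\Sigma^1_3$. It holds in $R_n^*$ exactly when $k\le n$ and $(k,\sigma)\in t$. Put $\varphi_0(k,\sigma)=\varphi_1(k,\neg\sigma)$. ∎

**Omitting $t$.** Let $\Gamma$ be the complete first-order theory of the many-sorted structure
$$(\omega,R_0^*,R_1^*,\dots),$$
with arithmetic and evaluation maps. Each formula mentions only finitely many sorts.

The type of a nonstandard integer is nonprincipal over $\Gamma$, since $\Gamma$ is complete and this structure omits it.

For each $m$, the type $\{x(j)=t(j):j\in\omega\}$ in sort $m$ is also nonprincipal. Indeed, a formula isolating it would have a solution in the displayed structure, and its only solution would be $t$. This would contradict Claim 1.

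By the omitting types theorem, $\Gamma$ has a countable model omitting all these types. Its integers are standard. Its other sorts can therefore be identified with a chain $R_0\subseteq R_1\subseteq\cdots$ of sets of reals whose union $R_\infty$ does not contain $t$.

Conditions (i) and (ii) are schemes of sentences in $\Gamma$, so Lemma 6.1 applies. By Theorem 1, the resulting model satisfies $T$.

Each assertion "$R_n\models\varphi_i(j)$" is decided by $\Gamma$. Hence Claim 2 and Lemma 6.1 give
$$R_\infty\models\varphi_i(j)\iff t(j)=i.$$
So $t$ has a $\Delta^1_3$ definition in $R_\infty$ but does not belong to it. Finally, the $\Sigma^1_4$ sentence
$$\exists j\,(\varphi_0(j)\wedge\varphi_1(j))\ \vee\ \exists x\,\forall j\bigwedge_{i<2}(\varphi_i(j)\to x(j)=i)$$
is provable in $\mathsf Z_2$ and false in $R_\infty$. This proves Theorem 3(b). ∎

## 7. The Schröder–Bernstein theorem

The main step toward Theorem 4 is the following.

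**Proposition 7.1.** If $M\models\Pi^1_2\text{-}\mathsf{CA}_0$, then $M[\mathcal C_2]\models\mathrm{SB}$.

The usual proof of SB is unavailable, because the range of a $\Delta^1_2$ injection need not be $\Delta^1_2$. We construct the bijection from the structure of the two sets instead.

Work in $M$, using (F1), (F4) and (F5). Call a class *countable* if it is contained in a sequence. By $\Sigma^1_2$ comprehension, a nonempty countable $\Sigma^1_2$ class can be listed exactly. By comprehension and choice, a class that has an injection with $\Sigma^1_2$ graph into a countable class is itself countable.

The next lemma is a version of the classical structure theory of thin $\Pi^1_1$ sets; compare [Ke]. We give a direct proof within $\Pi^1_2\text{-}\mathsf{CA}_0$.

**Lemma 7.2.** Let $P$ be a $\Pi^1_1$ class all of whose $\Sigma^1_1$ subclasses are countable. There is a linear order $\prec$ on $P$ such that:

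- each segment $P_u=\{v\in P:v\preceq u\}$ is countable and well-ordered;
- the relation "$u\in P$ and $z$ lists $P_u$ with its order" is $\Sigma^1_2$.

*Proof.* Using Kleene–Brouwer orderings, choose linear orders $O_u$ with field $\mathbb N$, depending continuously on $u$, such that $u\in P$ if and only if $O_u$ is well-ordered.

For $u\in P$, the class of $v$ such that $O_v$ embeds in $O_u$ is a $\Sigma^1_1$ subclass of $P$. It is therefore countable, and so is
$$K_u=\{v:O_v\cong O_u\}.$$
Being an exact list of either class is a $\Sigma^1_2$ condition.

We first choose a point of $K_u$ in a way that depends only on $K_u$. List this class as $(w_i)$. For $v\in K_u$, let $\pi_v:O_v\to O_u$ be the unique isomorphism, and put
$$r_v(n)=(v(n),\pi_v(n)).$$
The sequence $(r_{w_i})$ exists by $\Sigma^1_1$ choice. Call a finite sequence *isolating* if it is an initial segment of $r_v$ for exactly one $v\in K_u$.

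Suppose there is no isolating sequence. Given an initial segment $\tau$ of some $r_v$ and a number $i$, we can choose $v\ne w_i$ in $K_u$ with $\tau\subset r_v$. We can then extend $\tau$ along $r_v$ until its first coordinates disagree with $w_i$ and its second coordinates include $i$.

Do this successively for $i=0,1,\dots$, by a recursion arithmetical in $(r_{w_i})$. The limit is a pair $(v,\pi)$ in which $v$ differs from every $w_i$ and $\pi$ is onto $\mathbb N$. By continuity of $v\mapsto O_v$, the map $\pi:O_v\to O_u$ preserves order. Thus $v\in K_u$, a contradiction.

So isolating sequences exist. Among the shortest ones, take the lexicographically least, ordering the entries lexicographically by $(\mathbb N,<)$ and $O_u$. Let $c(u)$ be the point it isolates.

The map $c$ has a $\Sigma^1_2$ graph and does not depend on the list. Replacing $u$ by another member of $K_u$ transports the construction along an order isomorphism. Hence $c$ is constant on $K_u$.

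By $\Sigma^1_2$ uniformization, choose a map $E$ with $\Sigma^1_2$ graph such that $E(u)$ lists $K_u$. Let $\iota(v)$ be the first position of $v$ in $E(c(v))$. Then $\iota$ is injective on each $K_u$.

Order $P$ first by the order type of $O_v$, and then by $\iota(v)$. This is a $\Delta^1_2$ linear order with no descending sequence. A list of $P_u$ is obtained by restricting a list of $\{v:O_v\text{ embeds in }O_u\}$. Both assertions follow. ∎

**Proof of Proposition 7.1.** Let $A,B$ be $\Delta^1_2$ classes, with injections $f:A\to B$ and $g:B\to A$ from $\mathcal C_2$. It suffices to find a bijection with $\Sigma^1_2$ graph, since it can be extended by $\bar0$ outside $A$.

Apply Kondô's theorem to the graph of $f\restriction A$. This gives a $\Pi^1_1$ class $P$ consisting of exactly one triple $(x,f(x),z)$ for each $x\in A$. The first projection is a bijection $P\to A$, and the second is an injection $P\to B$. Define $Q$ in the same way from $B$ and $g$.

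*Case 1: $P$ or $Q$ has an uncountable $\Sigma^1_1$ subclass.* The perfect set theorem gives an arithmetical injection of $R$ into that subclass. Composing with the projections gives arithmetical injections of $R$ into both $A$ and $B$.

Let $j:R\to A$ be such an injection. An *$n$-chain for $x$* is a sequence $x_0,\dots,x_n=x$ with $j(x_i)=x_{i+1}$ for $i<n$. It is unique if it exists. Let $D$ consist of the reals having a chain that starts outside $A$.

The class $D$ is $\Sigma^1_2$. It is also $\Pi^1_2$, since $x\in D$ if and only if, for some $n$, there is an $n$-chain for $x$ and every $n$-chain for $x$ starts outside $A$. Here the existence of a chain is $\Sigma^1_1$, and (F5) absorbs the number quantifier.

We have $R\setminus A\subseteq D$ and $j[D]=D\cap A$. So the map equal to $j$ on $D$ and to the identity elsewhere is a bijection $R\to A$ with $\Sigma^1_2$ graph. The same construction applies to $B$. Composing the inverse of the first bijection with the second finishes this case.

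*Case 2: otherwise.* Order $P$ and $Q$ by Lemma 7.2. Match $u\in P$ with $v\in Q$ when the ordered segments $P_u$ and $Q_v$ are isomorphic.

This is a $\Sigma^1_2$ partial bijection between initial segments of $P$ and $Q$. By comparability of well-orderings, there cannot be unmatched points on both sides. If every point is matched, composing with the first projections gives the required bijection $A\to B$.

Suppose instead that $v\in Q$ is unmatched; the other case is symmetric. Then $P$ injects into the countable class $Q_v$. So $P$ and $A$ are countable, and $B$ is countable by means of $g$. List $A$ and $B$ without repetition, indexed by initial segments of $\mathbb N$. The two injections show that these segments are equal. Matching equal indices gives an arithmetical bijection. ∎

**Proof of Theorem 4.**

Over $\Pi^1_1\text{-}\mathsf{CA}_0^\omega$, Kondô's theorem represents every $\Sigma^1_2$ class of integers as the domain of a single-valued set. So SB implies $\Pi^1_2\text{-}\mathsf{CA}_0$, by Lemma 3.2. Conversely, the Suslin functional belongs to $\mathcal C_2$. Thus Proposition 7.1 expands every model of $\Pi^1_2\text{-}\mathsf{CA}_0$ to a model of $\Pi^1_1\text{-}\mathsf{CA}_0^\omega+\mathrm{SB}$.

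Over $\mathsf{ACA}_0^\omega$, SB implies $\mathsf{ATR}_0$ by Lemma 3.2 and (F2). The upper bound follows from Theorem 2, since Ban implies $(\exists^2)$ and SB.

For $\mathsf{RCA}_0^\omega$, use its interpretation in $\mathsf{RCA}_0$ by the extensional continuous functionals. This interpretation preserves second-order sentences [Ko, Proposition 3.1]. In it, a set $A\subseteq R$ is a coded clopen set.

If $A$ is nonempty, its code computes a partition of $A$ into infinitely many basic neighbourhoods $[\sigma_n]$. To obtain one, take the minimal strings on which the code decides membership positively, and split each into its immediate successors. Then $n^\frown x\mapsto\sigma_n{}^\frown x$ is a coded homeomorphism $R\to A$. So any two nonempty sets are in bijection, and the interpretation of SB is provable in $\mathsf{RCA}_0$. ∎

## 8. Schröder–Bernstein does not imply Banach's theorem

**Proof of Theorem 5.** Unprovability is an arithmetical statement, so we may assume the continuum hypothesis. Fix a bijection $e:\omega_1\to R$. Let $\mathrm{Tr}$ be the truth predicate for second-order arithmetic with real parameters. Consider
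$$\mathcal H=(H_{\omega_1},\in,e,\mathrm{Tr}),$$
where $e$ is represented by its graph. Below, $\Sigma_1$ and $\Delta_1$ refer to this structure, with parameters allowed.

Every countable subset of $H_{\omega_1}$ is an element of it. Hence $\Sigma_1$ is closed under bounded quantification, and the total maps with $\Sigma_1$ graphs form a function class $\mathcal C$ over the full standard model $M$. The sets of $M[\mathcal C]$ are the $\Delta_1$ sets.

The predicate $\mathrm{Tr}$ gives $\mathsf Z_2^\omega$. Choosing $e$-least witnesses gives $\mathsf{QF\text{-}AC}^{1,1}$. Since the model contains all reals, it satisfies every true $\Pi^2_1$ sentence, including $\theta$.

For an uncountable $\Delta_1$ set $A$, the map
$$x\longmapsto\text{the order type of }\{\gamma<e^{-1}(x):e(\gamma)\in A\}$$
is a bijection $A\to\omega_1$ with $\Sigma_1$ graph. Thus any two uncountable sets of the model are in bijection in the model. A bijection between countable sets is itself an allowed parameter. Therefore SB holds.

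Suppose Ban also holds. Given a $\Delta_1$ relation $P\subseteq R\times R$, the relation "$y$ is the $e$-least real with $P(x,y)$" is $\Delta_1$ and single-valued. By Sel, the projection of $P$ is $\Delta_1$.

Every $\Sigma_1$ subset of $R$ is such a projection. Indeed, a hereditarily countable witness can be coded by a well-founded extensional relation on a subset of $\omega$, and well-foundedness and decoding are $\Delta_1$. It follows that every $\Sigma_1$ subset of $R$ is $\Delta_1$.

But parameters can also be coded by reals, so there is a universal $\Sigma_1$ subset of $R\times R$. Its diagonal is $\Sigma_1$ and not $\Delta_1$. This contradiction shows that Ban fails. ∎
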